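\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\one}{\mathbf 1}
\newcommand{\HL}{\mathcal M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the Sikora--Yan--Yao theorem]{A short proof of the Sikora--Yan--Yao spectral multiplier theorem, with the weak type endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sikora, Yan and Yao proved a sharp H\"ormander multiplier theorem for self-adjoint operators that satisfy Davies--Gaffney estimates of order $m$ and an $L^p\to L^2$ restriction estimate. We prove it directly, by three elementary lemmas and one Calder\'on--Zygmund argument. The proof uses no earlier multiplier theorem, square function estimate, good-$\lambda$ inequality, Hardy space or complex analysis. It also gives weak type $(p,p)$ at the endpoint.
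\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a metric space with a Borel measure $\mu$. Assume that the volumes $V(x,\rho)=\mu(B(x,\rho))$ of open balls are positive and finite, and that
\[
V(x,\lambda\rho)\le C\lambda^nV(x,\rho)\qquad(\lambda\ge1).
\]
Let $L\ge0$ be self-adjoint on $L^2(X)$. Fix $m\ge2$, $1\le p<2$ and $1\le q\le\infty$, and put
\[
\gamma=n\Big(\frac1p-\frac12\Big).
\]
There are two hypotheses. The Davies--Gaffney estimate says that for all $x,y\in X$ and $t>0$,
\begin{equation}\label{DG}\tag{DG}
\|\one_{B(x,t)}e^{-t^mL}\one_{B(y,t)}\|_{2\to2}\le C\exp\big(-c\,(d(x,y)/t)^{m/(m-1)}\big).
\end{equation}
The Stein--Tomas condition says that for all $x\in X$, $R>0$, $\rho\ge1/R$ and bounded Borel $G$ supported in $[0,R]$,
\begin{equation}\label{ST}\tag{ST}
\|G(L^{1/m})\one_{B(x,\rho)}\|_{p\to2}\le C\,V(x,\rho)^{\frac12-\frac1p}(R\rho)^\gamma\,\|G(R\,\cdot)\|_q .
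\end{equation}
Fix a nonzero $\eta\in C_c^\infty(0,\infty)$ and write $\|G\|_{W^\alpha_q}=\|(1-\partial^2)^{\alpha/2}G\|_q$. As usual, for $\alpha>1/q$ an element of $W^\alpha_q$ means its continuous representative.

\begin{theorem}
Assume \eqref{DG} and \eqref{ST}, and let $\alpha>\max\{\gamma,1/q\}$. Let $F$ be a bounded Borel function on $[0,\infty)$ with
\[
\mathcal N(F):=\sup_{t>0}\|\eta\,F(t\,\cdot)\|_{W^\alpha_q}+|F(0)|<\infty .
\]
Then $\|F(L)\|_{r\to r}\le C_r\,\mathcal N(F)$ for $p<r<p'$. Moreover, $\|F(L)\|_{L^p\to L^{p,\infty}}\le C\,\mathcal N(F)$.
\end{theorem}

\subsection*{Previous results}
The $L^r$ bound is the main theorem of Sikora, Yan and Yao \cite[Theorem 5.1]{SYY}. Theirs is the only proof I know in this generality. It first treats compactly supported multipliers (Theorem 4.2 there) and then sums the dyadic pieces by a criterion of Seeger type (Theorems 3.1 and 3.3). It imports four substantial results:
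\begin{itemize}
\item complex-time heat estimates, obtained from the Phragm\'en--Lindel\"of theorem;
\item Blunck's multiplier theorem \cite{Bl};
\item the Littlewood--Paley inequality for $L$, obtained from the $H^\infty$ calculus;
\item the good-$\lambda$ estimate of Auscher, Coulhon, Duong and Hofmann.
\end{itemize}

Other proofs cover special cases. Duong, Ouhabaz and Sikora \cite{DOS} proved weak type $(1,1)$ for $p=1$, $q\ge2$ under pointwise Gaussian bounds. Chen, Ouhabaz, Sikora and Yan \cite{COSY} treated $m=2$, using finite propagation speed, Blunck's theorem and a method of Carbery. Kunstmann and Uhl \cite{KU} obtained the case $q=\infty$, and results under a different Plancherel condition, by interpolating Hardy spaces adapted to $L$. Related approaches use $R$-bounds together with the $H^\infty$ calculus \cite{KW}, or commutators at a single scale \cite{COSY2}.

At an endpoint $p>1$, under generalized Gaussian bounds, Blunck \cite{Bl} proved weak type $(p,p)$ with more than $(n+1)/2$ derivatives in $L^2$. Fan \cite{Fan} proved it for the particular operators $(1+L)^{-\gamma}e^{itL}$.

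\subsection*{What is new}
The proof in Sections 2--4 needs none of the four imported results, and no criterion for passing from dyadic to general multipliers. Its inputs are the spectral theorem, Schur's test, elementary Fourier analysis on $\mathbb R$, the Hardy--Littlewood maximal theorem with Lebesgue differentiation, and Marcinkiewicz interpolation. To my knowledge the weak type assertion is also new in this generality.

The idea is to cut the bad part of a function into \emph{layers}, according to the distance from the good set. A piece of the multiplier whose range is shorter than that distance barely reaches the good set. A piece with longer range sees only bounded $L^p$ averages of the layer, so \eqref{ST} controls it in $L^2$. In $L^2$ the frequencies are summed by the spectral theorem, and this replaces Littlewood--Paley theory.

Section 5, which is not needed for the Theorem, derives the three variants that \cite{SYY} also lists among its main results. The auxiliary Theorems 3.1 and 3.3 of \cite{SYY} are bypassed and not reproved.

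\subsection*{Sources of the ideas}
Estimating the bad part in $L^2$ by a restriction theorem goes back to Fefferman \cite{Fe}, Christ \cite{Ch} and Tao \cite{Ta}. It was used for Bochner--Riesz means, under finite propagation speed, in \cite{COSY}. Smoothing the bad part by a function of $L$, and estimating the result by duality, follows \cite{DM,BK,Au}. Lemma \ref{L1} combines Davies' conjugation by weights with the functional calculus of Dixmier, Hulanicki and Hebisch; compare \cite{He,COSY2}. In Lemma \ref{L2}, the absorption step is akin to Grigor'yan's iteration \cite{Gr}, and the interpolation of a crude weighted bound with a sharp unweighted one is as in \cite{MM,DOS}.

\section{Decomposing the multiplier}

Assume $\mathcal N(F)\le1$. Fix
\[
N=n+1,\qquad \varepsilon=\min\{1,(\alpha-\gamma)/2\},\qquad\text{an integer } M\ge 2N/\varepsilon .
\]
Fix $\Phi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $\lambda\ge0$ put $\phi(\lambda)=\Phi(\lambda)-\Phi(2^m\lambda)$; this is supported in $I=[2^{-m},2]$. Write $S_t=\Phi(t^mL)$. Implicit constants depend only on these choices, on $\eta$ and $\alpha$, and on the data in the hypotheses.

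Call $u\in L^2$ \emph{normalized on a ball $B$} if it vanishes off $B$ and $\|u\|_p\le\mu(B)^{1/p-1/2}$. If $B$ has radius $\rho\ge t$, then \eqref{ST} with $G(\lambda)=H(t^m\lambda^m)$ and $R=2/t$ gives
\begin{equation}\label{st}
\|H(t^mL)u\|_2\lesssim(\rho/t)^\gamma
\begin{cases}\|H\|_\infty&\text{if }\supp H\subset[-2,2],\\ \|H\|_q&\text{if }\supp H\subset I.\end{cases}
\end{equation}

Let $G=\sum_{\ell\ge0}\Delta_\ell G$ be the usual smooth dyadic frequency decomposition of a function on $\mathbb R$. If $\|G\|_{W^\alpha_q}\le1$, Young's inequality gives
\[
\|(\Delta_\ell G)^{(b)}\|_q\lesssim2^{\ell(b-\alpha)}\quad(0\le b\le M+2),\qquad \|\Delta_\ell G\|_\infty\lesssim2^{\ell(1/q-\alpha)} .
\]
So the series converges uniformly and $\|G\|_\infty\lesssim1$. In particular $\sup|F|\lesssim1$.

Finitely many dilates of $\{\eta\ne0\}$ cover $I$. Hence $\phi$ is a finite sum $\sum_a\chi_a\,\eta(c_a\cdot)$, with $c_a>0$ and $\chi_a$ smooth and supported in $I$. For $k\in\mathbb Z$ put
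\[
G_{k,a}=\eta\,F(2^{-km}c_a^{-1}\cdot),\qquad H_{k,\ell}=\sum_a\chi_a\,(\Delta_\ell G_{k,a})(c_a\cdot).
\]
Then, with uniform convergence and for $0\le b\le M+2$,
\begin{equation}\label{H}
\phi\,F(2^{-km}\cdot)=\sum_{\ell\ge0}H_{k,\ell},\qquad \supp H_{k,\ell}\subset I,\qquad \|H_{k,\ell}^{(b)}\|_q\lesssim2^{\ell(b-\alpha)} .
\end{equation}
Set $T_{k,\ell}=H_{k,\ell}(2^{km}L)$. By \eqref{st}, if $u$ is normalized on a ball of radius $\rho\ge2^k$,
\begin{equation}\label{T}
\|T_{k,\ell}u\|_2\lesssim2^{-\ell\alpha}(\rho/2^k)^\gamma .
\end{equation}
Finally, $1=\Phi(2^{jm}\lambda)+\sum_{k<j}\phi(2^{km}\lambda)$ for all $\lambda\ge0$ and $j\in\mathbb Z$. Therefore, strongly on $L^2$,
\begin{equation}\label{dec}
F(L)=F(L)S_{2^j}+\sum_{s\ge1}\sum_{\ell\ge0}T_{j-s,\ell}.
\end{equation}

\section{Three lemmas}

For a ball $B$ write $d_B=\dist(\cdot,B)$ and $w_t=1+d_B/t$.

\begin{lemma}\label{L1}
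If $H$ is smooth and supported in $[-2,2]$, then for all balls $B$, $t>0$ and $v\in L^2$,
\[
\|w_t^MH(t^mL)v\|_2\lesssim\|H^{(M+2)}\|_1\,\|w_t^Mv\|_2 .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may replace $d_B$ by its minimum with a large constant. It remains $1$-Lipschitz, and the weights become bounded. Let $A=e^{-t^mL}$, $R\ge t$ and $W=w_R^M$. We claim that
\begin{equation}\label{conj}
\|WAW^{-1}-A\|_{2\to2}\lesssim t/R .
\end{equation}
Take a maximal $t$-separated set $\{x_a\}$ and a Borel partition of $X$ into sets $Q_a\subset B(x_a,t)$. Put $A_{ab}=\one_{Q_a}A\one_{Q_b}$ and $D_{ab}=1+d(x_a,x_b)/t$. By doubling, $\#\{b:D_{ab}\le\lambda\}\lesssim\lambda^n$, so $\sum_bD_{ab}^{-n-1}\lesssim1$.

Fix $b$ and let $\omega=W/W(x_b)$. Then $\omega(x)^{\pm1}\le(1+d(x,x_b)/R)^M$. Hence $|\omega^{\pm1}-1|\lesssim(t/R)D_{ab}^M$ on $Q_a$, and in particular $|\omega^{-1}-1|\lesssim t/R$ on $Q_b$. By \eqref{DG}, the operator
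\[
WA_{ab}W^{-1}-A_{ab}=(\omega-1)A_{ab}\,\omega^{-1}+A_{ab}(\omega^{-1}-1)
\]
has norm $\lesssim(t/R)D_{ab}^{-n-1}$. Schur's test gives \eqref{conj}.

If $K$ is bounded, then $\|e^{i\tau(A+K)}\|\le e^{|\tau|\|K\|}$ for real $\tau$. To see this, differentiate $\|e^{i\tau(A+K)}v\|_2^2$ and use $A=A^*$. Choose $R=(1+|\tau|)t$. By \eqref{conj}, $We^{i\tau A}W^{-1}=e^{i\tau WAW^{-1}}$ has norm $\lesssim1$. Since $W\le w_t^M\le(1+|\tau|)^MW$,
\[
\|w_t^Me^{i\tau A}v\|_2\lesssim(1+|\tau|)^M\|w_t^Mv\|_2 .
\]
The function $G(\lambda)=H(-\log\lambda)$, extended by zero, is smooth and supported in $[e^{-2},e^2]$. Integration by parts gives $|\widehat G(\tau)|\lesssim\|H^{(M+2)}\|_1(1+|\tau|)^{-M-2}$. Now use
$H(t^mL)=G(A)=\frac1{2\pi}\int\widehat G(\tau)e^{i\tau A}\,d\tau$.
\end{proof}

The next lemma says that $S_t$ has range about $t$, and $T_{k,\ell}$ has range about $2^{k+\ell}$.

\begin{lemma}\label{L2}
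Let $u$ be normalized on a ball $B$ of radius $\rho$.
\begin{enumerate}
\item[(a)] If $0<t\le\rho$, then $\|w_t^MS_tu\|_2\lesssim(\rho/t)^\gamma$.
\item[(b)] If $\rho=2^{k+\nu}$ with $\nu\ge\ell$, then $\|(d_B/\rho)^NT_{k,\ell}u\|_2\lesssim2^{-\varepsilon\nu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J=\sup_{t\le\rho}(t/\rho)^\gamma\|w_t^MS_tu\|_2$. Since $w_t=1$ on $B$, Lemma \ref{L1} gives $J\lesssim\|u\|_2<\infty$. For $0<\theta\le1/2$ we have $S_t=S_tS_{\theta t}$ and $w_t\le1+\theta w_{\theta t}$. So Lemma \ref{L1} and \eqref{st} give
\[
\|w_t^MS_tu\|_2\lesssim\|S_{\theta t}u\|_2+\theta^M\|w_{\theta t}^MS_{\theta t}u\|_2\lesssim\Big(\frac{\rho}{\theta t}\Big)^\gamma(1+\theta^MJ).
\]
Thus $J\le C\theta^{-\gamma}+C\theta^{M-\gamma}J$, with $C$ independent of $\theta$. As $M>\gamma$, we can fix $\theta$ so that $C\theta^{M-\gamma}\le1/2$. Then $J\lesssim1$.

(b) Let $t=2^k$ and $v=T_{k,\ell}u=T_{k,\ell}S_{t/2}u$. By \eqref{T}, $\|v\|_2\lesssim2^{-\ell\alpha}2^{\nu\gamma}$. By Lemma \ref{L1}, \eqref{H} and part (a), $\|w_t^Mv\|_2\lesssim2^{\ell(M+2-\alpha)}2^{\nu\gamma}$. H\"older's inequality gives
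\[
\|w_t^Nv\|_2\le\|v\|_2^{1-N/M}\|w_t^Mv\|_2^{N/M}
\lesssim2^{\ell(N+2N/M-\alpha)}2^{\nu\gamma}
\le2^{\ell(N-\gamma-\varepsilon)}2^{\nu\gamma}\le2^{\nu(N-\varepsilon)} .
\]
The last step uses $N-\gamma-\varepsilon\ge0$ and $\ell\le\nu$. Since $d_B/\rho\le2^{-\nu}w_t$, this proves (b).
\end{proof}

For a bounded operator $U$ on $L^2$, put
\[
\|U\|_{(\rho)}=\sup\big\{\|w_\rho^NUu\|_2:\ B\text{ has radius }\rho,\ u\text{ is normalized on }B\big\}.
\]
Lemma \ref{L2}(a) with $t=\rho$ gives the first bound below. Lemma \ref{L2}(b) with $\nu=\ell$, together with \eqref{T}, gives the second:
\begin{equation}\label{loc}
\|S_\rho\|_{(\rho)}\lesssim1,\qquad \|T_{k,\ell}\|_{(2^{k+\ell})}\lesssim2^{-\varepsilon\ell}.
\end{equation}

We use two local averages:
\[
[f]_\rho(x)=\Big(\frac1{V(x,\rho)}\int_{B(x,\rho)}|f|^p\,d\mu\Big)^{1/p},\qquad
\{h\}_\rho(x)=\Big(\frac1{V(x,\rho)}\int_X\frac{|h(y)|^2\,d\mu(y)}{(1+d(x,y)/\rho)^{2N}}\Big)^{1/2}.
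\]
Let $\HL$ be the uncentred Hardy--Littlewood maximal operator. Then
\begin{equation}\label{av}
\{h\}_\rho^2\lesssim\HL(|h|^2),\qquad \|\{h\}_\rho\|_2\lesssim\|h\|_2,\qquad \|[f]_\rho\|_p\lesssim\|f\|_p .
\end{equation}
These follow by summing over dyadic annuli and using Fubini's theorem, since $2N>2n$ and $V(y,\rho)\lesssim(1+d(x,y)/\rho)^nV(x,\rho)$.

\begin{lemma}\label{L3}
For $f,h\in L^2$ we have $\displaystyle|\langle Uf,h\rangle|\lesssim\|U\|_{(\rho)}\int_X[f]_\rho\,\{h\}_\rho\,d\mu$.
\end{lemma}

\begin{proof}
Let $B=B(x,\rho)$, so that $1+d(x,\cdot)/\rho\le2w_\rho$. For $u$ normalized on $B$, Cauchy--Schwarz gives
\[
|\langle u,U^*h\rangle|\le\|w_\rho^NUu\|_2\,\|w_\rho^{-N}h\|_2\lesssim\|U\|_{(\rho)}\,\mu(B)^{1/2}\{h\}_\rho(x).
\]
Taking for $u$ a multiple of $\one_B|f|\sgn(U^*h)$, we get
\[
\frac1{V(x,\rho)}\int_{B(x,\rho)}|f|\,|U^*h|\,d\mu\lesssim\|U\|_{(\rho)}\,[f]_\rho(x)\,\{h\}_\rho(x).
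\]
Integrate in $x$. By Fubini and doubling, the integral of the left side is comparable to $\int|f||U^*h|\,d\mu$.
\end{proof}

\section{Proof of the Theorem}

Let $T=F(L)$, so $\|T\|_{2\to2}\lesssim1$. Let $f\in L^p\cap L^2$ and $P=\|f\|_p^p$. We show that
\begin{equation}\label{goal}
\mu\{|Tf|>1\}\lesssim P .
\end{equation}
By homogeneity this is the weak type $(p,p)$ bound. Marcinkiewicz interpolation then gives the range $p<r\le2$. Duality gives $2<r<p'$, since $T^*=\overline F(L)$.

\subsection*{The layers}
The set $\Omega=\{\HL(|f|^p)>1\}$ is open and $\mu(\Omega)\lesssim P$. If $\Omega=X$ we are done. Otherwise let $Y=X\setminus\Omega$ and $\delta=\dist(\cdot,Y)$. The layers
\[
Z_j=\{4\cdot2^j<\delta\le8\cdot2^j\},\qquad j\in\mathbb Z,
\]
partition $\Omega$. Put $g=f\one_Y$ and $f_j=f\one_{Z_j}$, so that $f=g+\sum_jf_j$ in $L^2$. By Lebesgue differentiation $|g|\le1$ almost everywhere, and hence $\|g\|_2^2\le P$.

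Suppose that $\rho\ge2^j$ and $[f_j]_\rho(x)\neq0$. Then $B(x,\rho)$ meets $Z_j$, so $B(x,9\rho)$ meets $Y$. The mean of $|f|^p$ on the larger ball is therefore at most $1$, and $[f_j]_\rho(x)\lesssim1$. If $\rho=2^j$, we also have $3\cdot2^j<\delta(x)<9\cdot2^j$. This forces $x\in\Omega$, and for a given $x$ it holds for at most two values of $j$. Using $p<2$ and \eqref{av}, we conclude that
\begin{equation}\label{lay}
\sum_j[f_j]_{2^j}\lesssim\one_\Omega,\qquad\qquad \|[f_j]_\rho\|_2^2\lesssim\|f_j\|_p^p\quad(\rho\ge2^j).
\end{equation}

Let $E=\{x\in Y:|Tf(x)|>1\}$, which has finite measure because $Tf\in L^2$. Put $h=\one_E\sgn(Tf)$, so that $\|h\|_2^2=\mu(E)\le\langle Tf,h\rangle$. Applying \eqref{dec} to each $f_j$ gives
\begin{equation}\label{split}
\mu(E)\le|\langle Tg,h\rangle|+\sum_j|\langle S_{2^j}f_j,T^*h\rangle|+\sum_{s\ge1}\sum_{\ell\ge0}\Sigma_{s,\ell},
\qquad \Sigma_{s,\ell}=\sum_j|\langle T_{j-s,\ell}f_j,h\rangle| .
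\end{equation}
The first term is $\lesssim P^{1/2}\|h\|_2$.

\subsection*{Low frequencies}
By Lemma \ref{L3}, \eqref{loc}, \eqref{av} and \eqref{lay}, the second term in \eqref{split} is at most a constant times
\[
\int_\Omega\HL(|T^*h|^2)^{1/2}\,d\mu\lesssim\int_0^\infty\min\big\{\mu(\Omega),\lambda^{-2}\|h\|_2^2\big\}\,d\lambda\lesssim P^{1/2}\|h\|_2 .
\]
Here we used the weak type $(1,1)$ bound for $\HL$.

\subsection*{Short range: $\ell<s$}
Let $U_j=\one_YT_{j-s,\ell}\one_{Z_j}$. If a ball $B$ of radius $2^j$ meets $Z_j$, then $d_B\ge2^j$ on $Y$. So Lemma \ref{L2}(b), applied to $\one_{Z_j}u$ with $\nu=s$, gives $\|U_j\|_{(2^j)}\lesssim2^{-\varepsilon s}$. Since $|h|\le\one_Y$, Lemma \ref{L3}, \eqref{av} and \eqref{lay} give
\[
\Sigma_{s,\ell}=\sum_j|\langle U_jf_j,h\rangle|\lesssim2^{-\varepsilon s}\int\sum_j[f_j]_{2^j}\,d\mu\lesssim2^{-\varepsilon s}P .
\]

\subsection*{Long range: $\ell\ge s$}
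Let $\Pi_k=\one_I(2^{km}L)$. By the spectral theorem, $T_{k,\ell}=\Pi_kT_{k,\ell}$ and $\sum_k\|\Pi_kh\|_2^2\le2\|h\|_2^2$. Apply Lemma \ref{L3} to $\langle T_{j-s,\ell}f_j,\Pi_{j-s}h\rangle$ with $\rho=2^{j-s+\ell}\ge2^j$. By \eqref{loc}, \eqref{av}, \eqref{lay} and Cauchy--Schwarz, first in $x$ and then in $j$,
\[
\Sigma_{s,\ell}\lesssim2^{-\varepsilon\ell}\sum_j\|f_j\|_p^{p/2}\,\|\Pi_{j-s}h\|_2\lesssim2^{-\varepsilon\ell}P^{1/2}\|h\|_2 .
\]

\subsection*{Conclusion}
The series $\sum_{s,\ell}2^{-\varepsilon\max(s,\ell)}$ converges, so \eqref{split} yields
\[
\mu(E)\lesssim P+P^{1/2}\mu(E)^{1/2}.
\]
Hence $\mu(E)\lesssim P$. Together with $\mu(\Omega)\lesssim P$, this proves \eqref{goal} and the Theorem. \qed

\section{Supplement: the variants in \cite{SYY}}

The other main results of \cite{SYY} replace \eqref{ST} by weaker conditions. For $g$ supported in $[-1,1]$ and $K\in\mathbb N$, let
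\[
\|g\|_{K,q}=\Big(\frac1{2K}\sum_{a=1-K}^{K}\ \sup_{[(a-1)/K,\,a/K)}|g|^q\Big)^{1/q},\qquad \|g\|_{K,\infty}=\|g\|_\infty .
\]
Parts (i), (ii) and (iii) below contain Theorems 5.3, 4.6 and 4.2 of \cite{SYY}, respectively.

\begin{proposition}
Assume \eqref{DG}, and assume that $\|e^{-t^mL}u\|_2\lesssim(\rho/t)^\gamma$ whenever $u$ is normalized on a ball of radius $\rho\ge t$.
\begin{enumerate}
\item[(i)] Fix $\kappa\in\mathbb N$. For all $R\in\mathbb N$ and even $G$ supported in $[-R,R]$, suppose that \eqref{ST} holds with $\|G(R\,\cdot)\|_{R^\kappa,q}$ in place of $\|G(R\,\cdot)\|_q$, and that
\begin{equation}\label{AB}
\|G(L^{1/m})\|_{p\to p}\le C_\tau R^{\kappa\gamma+\tau}\|G(R\,\cdot)\|_{R^\kappa,q}\qquad\text{for every }\tau>0 .
\end{equation}
Then the conclusions of the Theorem hold for $\alpha>\max\{\gamma,1/q\}$.
\item[(ii)] In the setting of {\rm(i)}, if $\supp F\subset[1/4,4]$, then $\|F(tL^{1/m})\|_{r\to r}\le C_r\|F\|_{W^\alpha_q}$ for $t>0$ and $p<r\le2$.
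\item[(iii)] Suppose instead that \eqref{ST} holds for $R>R_0$ and $\supp G\subset[R/2,R]$. Let $\alpha>\gamma$, $p\le r\le2$ and $\supp F\subset[1/4,4]$. Then $\|F(tL^{1/m})\|_{r\to r}\lesssim\|F\|_{W^\alpha_q}$ if $8tR_0<1$, and $\|F(tL^{1/m})\|_{r\to r}\lesssim\|F\|_{W^\alpha_\infty}$ for all $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first bound in \eqref{st} follows by writing $H(\lambda)=(H(\lambda)e^\lambda)e^{-\lambda}$. Apart from this bound and \eqref{DG}, Sections 3 and 4 rest only on \eqref{H}, \eqref{T} and $\sup|F|\lesssim1$.

(i) For $k<0$ put $R=2^{1-k}$, $K_k=R^\kappa$ and $g(\lambda)=H_{k,\ell}(|2\lambda|^m)$, so that $T_{k,\ell}=g(L^{1/m}/R)$. For $q<\infty$ and any interval $J$,
\[
\sup_J|g|^q\le|J|^{-1}\int_J|g|^q+q\int_J|g|^{q-1}|g'| .
\]
Summing over the intervals and using \eqref{H} gives
\[
\|g\|_{K_k,q}\lesssim2^{-\ell\alpha}(1+2^\ell/K_k)^{1/q},
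\]
which is immediate for $q=\infty$. In particular, \eqref{T} holds when $k<0$ and $2^\ell\le K_k$.

Write $F=\Phi F+F_1+F_2$. Here $F_1$ is the sum of the terms $H_{k,\ell}(2^{km}\cdot)$ with $k<0$ and $2^\ell>K_k$, and $F_2$ is the sum of those with $k<0$ and $2^\ell\le K_k$. All three functions are bounded. By \eqref{AB}, $\|(\Phi F)(L)\|_{p\to p}\lesssim1$. By \eqref{AB} and $\alpha>1/q$,
\[
\|F_1(L)\|_{p\to p}\lesssim\sum_{k<0}K_k^{\gamma+\varepsilon-\alpha}\lesssim1 .
\]
For $F_2$, use the pieces $\phi\sum_{k'}H_{k',\ell}(2^{(k'-k)m}\cdot)$, summed over those $k'$ for which $(k',\ell)$ occurs in $F_2$. Only $|k'-k|\le1$ contribute. So these pieces satisfy \eqref{H} for $F_2$, and they satisfy \eqref{T} (double the ball when $k'=k+1$). Section 4 shows that $F_2(L)$ is of weak type $(p,p)$. Hence so is $F(L)$, and we interpolate and dualize as before.

(ii) Let $\|F\|_{W^\alpha_q}\le1$, and take $\chi\in C_c^\infty(1/8,8)$ equal to $1$ on $[1/4,4]$. For the multiplier $F(t\lambda^{1/m})$ use the pieces
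\[
H_{k,\ell}(\lambda)=\phi(\lambda)\,(\chi\Delta_\ell F)(2^{-k}t\lambda^{1/m}).
\]
They vanish unless $2^k$ is comparable to $t$, so they satisfy \eqref{H} uniformly in $t$. The proof of (i) applies.

(iii) Use the same pieces. If $8tR_0<1$, then $T_{k,\ell}$ is a function of $L^{1/m}$ supported in six intervals $[R/2,R]$ with $R>R_0$. So \eqref{T} holds, and hence \eqref{loc}, whose proof does not use $\alpha>1/q$. The averaging operators that define $[f]_\rho^p$ and $\{h\}_\rho^2$ are bounded on $L^1$ and on $L^\infty$. Therefore $\|[f]_\rho\|_r\lesssim\|f\|_r$ and $\|\{h\}_\rho\|_{r'}\lesssim\|h\|_{r'}$, and Lemma \ref{L3} gives
\[
\|T_{k,\ell}\|_{r\to r}\lesssim2^{-\varepsilon\ell}.
\]
Sum over $\ell$ and the boundedly many $k$. Since $\sum_\ell\chi\Delta_\ell F=F$ in $L^q$, the restriction hypothesis shows that the sum equals $F(tL^{1/m})$ on $L^2$ functions of bounded support. This proves the first bound. For arbitrary $t$, argue in the same way with $q=\infty$, using the first bound in \eqref{st}.
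\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} P. Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\mathbb R^n$ and related estimates}, Mem. Amer. Math. Soc. 186 (2007).

\bibitem{Bl} S. Blunck, \emph{A H\"ormander-type spectral multiplier theorem for operators without heat kernel}, Ann. Sc. Norm. Super. Pisa (5) 2 (2003).

\bibitem{BK} S. Blunck and P. C. Kunstmann, \emph{Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus}, Rev. Mat. Iberoam. 19 (2003).

\bibitem{COSY} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, \emph{Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner--Riesz means}, J. Anal. Math. 129 (2016); arXiv:1202.4052.

\bibitem{COSY2} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, \emph{Sharp spectral multipliers without semigroup framework and application to random walks}, arXiv:1902.11002.

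\bibitem{Ch} M. Christ, \emph{Weak type endpoint bounds for Bochner--Riesz multipliers}, Rev. Mat. Iberoam. 3 (1987).

\bibitem{DM} X. T. Duong and A. McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoam. 15 (1999).

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. 196 (2002).

\bibitem{Fan} Z. Fan, \emph{Weak type $(p,p)$ bounds for Schr\"odinger groups via generalized Gaussian estimates}, arXiv:2007.01468.

\bibitem{Fe} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. 124 (1970).

\bibitem{Gr} A. Grigor'yan, \emph{Gaussian upper bounds for the heat kernel on arbitrary manifolds}, J. Differential Geom. 45 (1997).

\bibitem{He} W. Hebisch, \emph{Functional calculus for slowly decaying kernels}, preprint, 1995.

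\bibitem{KW} C. Kriegler and L. Weis, \emph{Spectral multiplier theorems via $H^\infty$ calculus and $R$-bounds}, arXiv:1612.04142.

\bibitem{KU} P. C. Kunstmann and M. Uhl, \emph{Spectral multiplier theorems of H\"ormander type on Hardy and Lebesgue spaces}, J. Operator Theory 73 (2015); arXiv:1209.0358.

\bibitem{MM} G. Mauceri and S. Meda, \emph{Vector-valued multipliers on stratified groups}, Rev. Mat. Iberoam. 6 (1990).

\bibitem{SYY} A. Sikora, L. Yan and X. Yao, \emph{Sharp spectral multipliers for operators satisfying generalized Gaussian estimates}, J. Funct. Anal. 266 (2014); arXiv:1211.1295. Theorem numbers refer to the arXiv version.

\bibitem{Ta} T. Tao, \emph{Weak-type endpoint bounds for Riesz means}, Proc. Amer. Math. Soc. 124 (1996).

\end{thebibliography}

\end{document}
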